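\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{spt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The $(p,q)$-transmission problem]{A short proof of regularity for a transmission problem with $(p,q)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Kim and Shahgholian proved that local minimizers of
$$
J(v,\Omega)=\int_\Omega\left(|Dv^+|^p+|Dv^-|^q\right)dx
$$
are H\"older continuous, with an estimate for each phase that does not involve the other. We give a short proof of this theorem for all $p,q\in(1,\infty)$. It rests on a two-phase Harnack inequality, obtained from two competitors at a single scale. The same tools recover their result that the free boundary is $C^{1,\sigma}$ almost everywhere with respect to $\Delta_pu^+$.
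\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Integrals whose growth exponent varies over the domain have been studied extensively following Zhikov \cite{Z}. In the transmission problem of Acerbi and Fusco \cite{AF}, the exponent jumps across a prescribed interface. Colombo, Kim and Shahgholian \cite{CKS} let it jump across the zero set of the unknown function. Their functional is
$$
J(v,E)=\int_E\left(|Dv^+|^p+|Dv^-|^q\right)dx,\qquad v^\pm=\max\{\pm v,0\}.
$$
Throughout, $p,q\in(1,\infty)$, $n\ge2$, and $\Omega\subset\R^n$ is a domain.

\begin{defn}
A function $u\in W^{1,p\wedge q}_{loc}(\Omega)$ is a \emph{local minimizer} if, for every compact $K\subset\Omega$, we have $J(u,K)<\infty$, and $J(u,K)\le J(v,K)$ for all $v\in W^{1,p\wedge q}_{loc}(\Omega)$ that agree with $u$ outside $K$.
\end{defn}

In particular, $u^+\in W^{1,p}_{loc}(\Omega)$ and $u^-\in W^{1,q}_{loc}(\Omega)$.

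\subsection{Main results}
Our main purpose is to give a simpler proof of the following theorem, on which the rest of \cite{CKS} is built.

\begin{thm}[{\cite[Theorem 1.2]{CKS}}]\label{thm:holder}
There are $\alpha\in(0,1)$ and $C>0$, depending only on $n$, $p$ and $q$, such that every local minimizer $u$ belongs to $C^{0,\alpha}_{loc}(\Omega)$ and satisfies
$$
[u^\pm]_{C^{0,\alpha}(K)}\le\frac{C}{\dist(K,\partial\Omega)^{\alpha+n/p_\pm}}\,\|u^\pm\|_{L^{p_\pm}(\Omega)}
$$
for all compact $K\subset\Omega$. Here $p_+=p$ and $p_-=q$.
\end{thm}

The proof in \cite[Sections 3--4]{CKS} estimates the distance from each phase to its harmonic replacement and then compares the two phases, treating $q\ge2$ and $q<2$ separately. It next propagates positivity by an induction over scales, with three cases according to the sign of $q-n$, and by Morrey's lemma. Finally, it combines decay at zeros in the Lebesgue sense with interior estimates. Kim and Shahgholian \cite{KS} extend this method to almost minimizers, taking Theorem \ref{thm:holder} as an input. We know of no other proof.

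We replace these steps by one inequality, whose proof is the same for all exponents.

\begin{thm}\label{thm:harnack}
If $u$ is a local minimizer and $B_{5r}(z)\Subset\Omega$, then
$$
\sup_{B_r(z)}u^+\le C\Big(\inf_{B_r(z)}u^++r^{1-q/p}\big(\sup_{B_{5r}(z)}u^-\big)^{q/p}\Big),
$$
where $C$ depends only on $n$, $p$ and $q$.
\end{thm}

Two observations lead to it. A Lipschitz competitor has bounded energy density in both phases, so the difference between $p$ and $q$ plays no role in a comparison with it. Also, if the harmonic replacement is penalized by its $L^1$-distance to $u^+$, then minimality bounds that distance directly.

\begin{rem}
The scaling and the subsolution property in Section \ref{sec:basic} appear in \cite[Lemmas 3.2 and 3.4]{CKS}. The idea of cutting off one phase in order to replace the other, and of applying a Harnack inequality to the replacement, comes from \cite[Lemmas 3.5 and 3.8]{CKS}. The penalization is in the spirit of Ekeland's principle \cite{E}. No result of \cite{CKS} or \cite{KS} is assumed below.
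\end{rem}

As an application, we also reprove the structure theorem for the free boundary $\Gamma=\partial\{u>0\}\cap\Omega$.

\begin{thm}[{cf.\ \cite[Theorem 1.5]{CKS}}]\label{thm:structure}
For a local minimizer $u$, the distribution $\mu=\Delta_pu^+$ is a nonnegative Radon measure supported in $\Gamma$. Near $\mu$-almost every point, $\Gamma$ is a $C^{1,1/2}$-graph. In particular, $\mu$ is concentrated on a set of $\sigma$-finite $H^{n-1}$-measure.
\end{thm}

Our proof keeps the blow-up and density strategy of Andersson and Mikayelyan \cite{AM} and of \cite[Section 6]{CKS}. Where \cite{CKS} adapts the theory of Lewis and Nystr\"om \cite{LN1,LN2}, we prove an improvement of flatness directly. It follows the linearization scheme of De Silva, Ferrari and Salsa \cite{DFS}, with Lipschitz competitors in place of viscosity arguments.

\begin{rem}
The last assertion of Theorem \ref{thm:structure} is worded in \cite{CKS} in terms of the support of $\mu$. The proof there concerns a set of full $\mu$-measure, as does ours. We make no claim about the size of the closed support.

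We neither use nor reprove \cite[Theorem 1.4]{CKS}, which assumes only that $\Gamma$ lies in a thin slab. Proposition \ref{prop:flat} assumes instead that $u$ itself is flat. For $p=q=2$, a case excluded in \cite{CKS}, the slab condition alone is insufficient. Indeed, Runge's theorem gives a polynomial $P$ with $|P(z)-1/z|<\e$ on $\{z\in\mathbb C:|z|\le1,\ |\operatorname{Im}z|\ge\e\}$. The zero set of $\operatorname{Im}(z^2P(z))$ in the unit disc then lies in $\{|\operatorname{Im}z|<\e\}$, but is singular at the origin.
\end{rem}

\subsection{Outline}
Section \ref{sec:basic} collects the standard tools, and Section \ref{sec:holder} proves Theorems \ref{thm:harnack} and \ref{thm:holder}. Sections \ref{sec:flat} and \ref{sec:structure} are needed only for Theorem \ref{thm:structure}.

\section{Basic Properties}\label{sec:basic}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $p$ and $q$. Suprema, infima and oscillations are essential ones, and $\Delta_sf=\operatorname{div}(|Df|^{s-2}Df)$ is understood in the sense of distributions.

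If $u$ is a local minimizer, then $-u$ is one for the functional with $p$ and $q$ exchanged. Every statement about $u^+$ therefore has a counterpart for $u^-$. For $r,S>0$, the function
\begin{equation}\label{eq:scale}
x\mapsto\frac{u^+(z+rx)}{S}-\frac{u^-(z+rx)}{r^{1-p/q}S^{p/q}}
\end{equation}
is again a local minimizer, because this invertible transformation multiplies both terms of $J$ by $r^{p-n}S^{-p}$.

We use the following classical one-phase estimates. See \cite[Chapter 3]{HKM} for (a) and (b), and \cite{S} for (c).

\begin{lem}\label{lem:classical}
Let $1<s<\infty$, $0<r<R$ and $0\le f\in W^{1,s}(B_R)$. There are $\gamma=\gamma(n,s)>0$ and $C=C(n,s,r,R)$ such that:
\begin{enumerate}
\item[(a)] if $\Delta_sf\ge0$, then $\sup_{B_r}f+\|Df\|_{L^s(B_r)}\le C\|f\|_{L^1(B_R)}$;
\item[(b)] if $\Delta_sf\le0$, then $\int_{B_r}f^\gamma\,dx\le C(\inf_{B_r}f)^\gamma$;
\item[(c)] if $|\Delta_sf|\le1$, then $\sup_{B_r}f\le C(1+\inf_{B_r}f)$.
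\end{enumerate}
\end{lem}

\begin{lem}\label{lem:sub}
A local minimizer satisfies $\Delta_pu^+\ge0$ and $\Delta_qu^-\ge0$. It is $p$-harmonic in any open set where $u\ge0$ a.e.
\end{lem}

\begin{proof}
For $0\le\phi\in C_c^\infty(\Omega)$ and $t>0$, the competitor $(u^+-t\phi)^+-u^-$ has the same negative part as $u$. Hence
$$
\int_{\supp\phi}|Du^+|^p\,dx\le\int_{\supp\phi}|Du^+-tD\phi|^p\,dx,
$$
and differentiation at $t=0$ gives $\Delta_pu^+\ge0$. In an open set where $u^-=0$, the argument allows $\phi$ of either sign.
\end{proof}

The last tool is a form of \cite[Chapter 2, Lemma 5.1]{LU}.

\begin{lem}\label{lem:level}
Let $0\le f\in W^{1,1}(\R^n)$ have compact support, and suppose that $\int_{\{f>t\}}|Df|\,dx\le L|\{f>t\}|$ for all $t\ge0$. Then
$$
\sup f\le C(n)L\,|\{f>0\}|^{1/n}.
$$
\end{lem}

\begin{proof}
The Lipschitz function $m(t)=\int(f-t)^+dx$ satisfies $-m'(t)=|\{f>t\}|$ a.e. The H\"older and Sobolev inequalities give $m(t)\le CL|\{f>t\}|^{1+1/n}$. Thus $1\le(CL/m)^{n/(n+1)}(-m')$ a.e.\ on $(0,\sup f)$. Integrating, we obtain
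\[
\sup f\le(n+1)(CL)^{\frac n{n+1}}m(0)^{\frac1{n+1}}\le(n+1)CL\,|\{f>0\}|^{1/n}.\qedhere
\]
\end{proof}

\section{H\"older Continuity (Proof of Theorem \ref{thm:holder})}\label{sec:holder}

We begin with the Harnack inequality.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By Lemmas \ref{lem:sub} and \ref{lem:classical}(a), $u$ is locally bounded. Apply \eqref{eq:scale} with any $S$ larger than the expression in parentheses in the theorem. It then suffices to show that
$$
u\ge-1\text{ in }B_5\quad\text{and}\quad\inf_{B_1}u\le1\qquad\text{imply}\qquad\sup_{B_1}u\le C.
$$

\emph{Step 1: a Lipschitz competitor.} Let $\psi=2-3(|x|-1)^+$ and $f=(\psi-u)^+$. Then $f=0$ in $B_5\setminus B_2$, and $\sup f\ge1$. For $t\ge0$, the competitor $\max\{u,\psi-t\}$ differs from $u$ exactly on $E_t=\{f>t\}$. Therefore
$$
J(u,E_t)\le J(\psi-t,E_t)\le3^{p\vee q}|E_t|.
$$
Since $|Df|\le4+|Du^+|^p+|Du^-|^q$, Lemma \ref{lem:level} applies and gives $|E_0|\ge c$. In particular,
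\begin{equation}\label{eq:measure}
|\{u<2\}\cap B_2|\ge c.
\end{equation}

\emph{Step 2: a penalized replacement.} By the direct method, there is a minimizer $h\in u^++W_0^{1,p}(B_3)$ of
$$
I(h)=\int_{B_3}\left(|Dh|^p+|h-u^+|\right)dx.
$$
As $I(h^+)\le I(h)$, we may take $h\ge0$. Comparing $h$ with $h+t\phi$ and letting $t\to0^\pm$ gives $p\,|\int|Dh|^{p-2}Dh\cdot D\phi\,dx|\le\int|\phi|\,dx$ for all $\phi\in C_c^\infty(B_3)$. Thus $|\Delta_ph|\le1$ in $B_3$.

Extend $h$ by $u^+$ to $B_5$, and set
$$
v=h-\min\{u^-,(|x|-3)^+\}.
$$
The two terms are never positive at the same point, so $v^+=h$ and $|Dv^-|^q\le|Du^-|^q+1$. Moreover, $v=u$ outside $B_4$, because $u^-\le1$. The minimality of $u$ yields
$$
\int_{B_3}|Du^+|^p\,dx\le\int_{B_3}|Dh|^p\,dx+|B_4|.
$$
The left side is $I(u^+)$, which is at least $I(h)$. Hence
\begin{equation}\label{eq:L1}
\int_{B_3}|h-u^+|\,dx\le|B_4|.
\end{equation}

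\emph{Step 3: conclusion.} By \eqref{eq:measure} and \eqref{eq:L1}, $\inf_{B_2}h\le C$. Lemma \ref{lem:classical}(c) gives $\sup_{B_2}h\le C$, so $\|u^+\|_{L^1(B_2)}\le C$ by \eqref{eq:L1}. Lemma \ref{lem:classical}(a) now gives $\sup_{B_1}u^+\le C$.
\end{proof}

Applying this inequality once to each phase makes the oscillation decay in every ball.

\begin{prop}\label{prop:osc}
There is $\theta=\theta(n,p,q)\in(0,1)$ such that, for every local minimizer $u$ and every ball $B_{100r}(z)\Subset\Omega$,
$$
\osc_{B_r(z)}u^+\le\theta\osc_{B_{100r}(z)}u^+.
$$
\end{prop}

\begin{proof}
By scaling, let $z=0$ and $r=\frac12$. If $u\le0$ in $B_1$, there is nothing to prove. If $u\ge0$ in $B_1$, then $u$ is $p$-harmonic there. One of the functions $u-\inf_{B_1}u$ and $\sup_{B_1}u-u$ is at least $\frac12\osc_{B_1}u$ on half of $B_{1/2}$. By Lemma \ref{lem:classical}(b) it is at least $c\osc_{B_1}u$ throughout $B_{1/2}$, and the claim follows.

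In the remaining case, $\inf_{B_1}u^+=\inf_{B_1}u^-=0$. Use \eqref{eq:scale} to arrange that $\sup_{B_{50}}u^+=1$, and put $M=\sup_{B_1}u^+$. Theorem \ref{thm:harnack} for $-u$, and Lemma \ref{lem:classical}(b) for $1-u^+$, give respectively
$$
\sup_{B_{10}}u^-\le C,\qquad|\{u<0\}\cap B_{10}|\le C(1-M)^\gamma.
$$
Theorem \ref{thm:harnack} for $u$, and Lemma \ref{lem:classical}(a) for $u^-$, then give
$$
M^{p/q}\le C\sup_{B_5}u^-\le C\int_{B_{10}}u^-\,dx\le C(1-M)^\gamma.
$$
Hence $M\le\theta$ for some $\theta=\theta(n,p,q)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Choose $\alpha\in(0,1)$ with $100^{-\alpha}\ge\theta$. If $B_d(z)\subset\Omega$, then Lemma \ref{lem:classical}(a) and H\"older's inequality give
$$
\sup_{B_{d/2}(z)}u^+\le Cd^{-n/p}\|u^+\|_{L^p(\Omega)}.
$$
Iterating Proposition \ref{prop:osc}, we also have
$$
\osc_{B_r(z)}u^+\le C(r/d)^\alpha\sup_{B_{d/2}(z)}u^+\qquad(0<r\le d/2).
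$$
In particular, $u^+$ has a continuous representative. Now take $d=\dist(K,\partial\Omega)$ and $x,y\in K$. The required bound for $|u^+(x)-u^+(y)|$ follows from the two displays if $|x-y|<d/2$, and from the first alone otherwise. The same argument applies to $-u$, and we take the smaller of the two exponents.
\end{proof}

\section{Regularity of Flat Free Boundaries}\label{sec:flat}

We call $a,b>0$ a \emph{balanced pair} if $(p-1)a^p=(q-1)b^q$. For such a pair, $v=u^+/a-u^-/b$ is called a \emph{normalization} of $u$. We write $x=(x',x_n)$ and $s'=s/(s-1)$.

\begin{prop}\label{prop:flat}
There is $\e_0=\e_0(n,p,q)>0$ with the following property. Suppose that a local minimizer $u$ in $B_2$ has a normalization with $|v-x_n|\le\e_0$ in $B_2$. Then $\Gamma\cap B_{1/4}$ is a $C^{1,1/2}$-graph, and $\Delta_pv^+(B_{1/4})\ge c$.
\end{prop}

To prepare the proof, we subtract a null Lagrangian from $J$. For $s\in\{p,q\}$, let
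$$
G_s(\xi)=\frac{|e_n+\xi|^s-1-s\xi_n}{s-1},\qquad A_s=D^2G_s(0)=\operatorname{diag}(s',\dots,s',s).
$$
The function $G_s$ is convex. It is comparable to $|\xi|^2$ for $|\xi|\le1$, and to $|\xi|^s$ for $|\xi|\ge1$. Given any $a,b>0$, put $\lambda_+=(p-1)a^p$ and $\lambda_-=(q-1)b^q$. For a Sobolev function $f$, define
$$
\big(g[f],\lambda[f]\big)=\begin{cases}(G_p(Df-e_n),\lambda_+)&\text{on }\{f>0\},\\(G_q(Df-e_n),\lambda_-)&\text{on }\{f\le0\}.\end{cases}
$$
Then, almost everywhere,
$$
a^p|Df^+|^p+b^q|Df^-|^q=\lambda[f](g[f]-1)+\partial_n(\lambda_+p'f^+-\lambda_-q'f^-).
$$
Let $av^+-bv^-$ be a local minimizer in $B_1$, let $\Psi$ be Lipschitz, and let $E$ be either $\{v<\Psi\}$ or $\{v>\Psi\}$. If $E\Subset B_1$, then replacing $v$ by $\Psi$ on $E$ does not change the integral of the last term. Hence
\begin{equation}\label{eq:compare}
\int_E\lambda[v](g[v]-1)\,dx\le\int_E\lambda[\Psi](g[\Psi]-1)\,dx.
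\end{equation}

\begin{lem}\label{lem:balance}
If $a,b>0$ and $ax_n^+-bx_n^-$ is a uniform limit of local minimizers $u_j$ in $B_1$, then $(a,b)$ is balanced.
\end{lem}

\begin{proof}
Let $v_j=u_j^+/a-u_j^-/b$, $\phi=1-2|x|$ and $\Psi=x_n+t\phi$, with $0<t<\frac12$. For large $j$, \eqref{eq:compare} applies to $E=\{v_j<\Psi\}$. Since $g[v_j]\ge0$ and $g[\Psi]\le Ct^2$, it gives
$$
(\lambda_+-\lambda_-)\,|\{v_j\le0<\Psi\}|\le C(\lambda_++\lambda_-)t^2.
$$
As $j\to\infty$, the measure on the left tends to $|\{-t\phi<x_n<0\}|\ge ct$. Letting $t\to0$ shows that $\lambda_+\le\lambda_-$. The choice $\Psi=x_n-t\phi$, $E=\{v_j>\Psi\}$ gives the opposite inequality.
\end{proof}

\begin{lem}\label{lem:linear}
Let $v_j=x_n+\e_jw_j$ be normalizations of local minimizers in $B_1$, with $|w_j|\le1$ and $0<\e_j\to0$. Then $Dv_j^+\to D(x_n^+)$ in $L^p_{loc}(B_1)$. Moreover, a subsequence of $w_j$ converges uniformly in $B_{1/2}$ to a function $w$ satisfying
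\begin{equation}\label{eq:taylor}
\Big|w(x)-w(0)-\tau\cdot x'-\kappa\Big(\frac{x_n^+}p-\frac{x_n^-}q\Big)\Big|\le C_0|x|^2\quad\text{in }B_{1/2},
\end{equation}
for some $\tau\in\R^{n-1}$ and $\kappa\in\R$ with $|\tau|+|\kappa|\le C_0=C_0(n,p,q)$.
\end{lem}

\begin{proof}
Call a Lipschitz function $\psi$ \emph{admissible} if $\psi\le-2$ near $\partial B_1$. If its Lipschitz constant $L$ satisfies $\e_jL\le1$, then \eqref{eq:compare} with $\lambda_+=\lambda_-$ gives
\begin{equation}\label{eq:excess}
\int_{\{w_j<\psi\}}g[v_j]\,dx\le\int_{\{w_j<\psi\}}g[x_n+\e_j\psi]\,dx\le CL^2\e_j^2\,|\{w_j<\psi\}|.
\end{equation}

\emph{Step 1: weak convergence.} Taking $\psi=2$ on $B_r$, $r<1$, we find that $\int_{B_r}g[v_j]\,dx\le C_r\e_j^2$ for large $j$. The convergence of $Dv_j^+$ follows, since $|\xi|^p\le\delta+C_\delta G_p(\xi)$ for every $\delta>0$, and $v_j$ has the sign of $x_n$ when $|x_n|>\e_j$. With $m=\min\{p,q,2\}$, the growth of $G_s$ also gives
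\begin{equation}\label{eq:coercive}
|Dw_j|^m\le1+C\e_j^{-2}g[v_j].
\end{equation}
Thus, along a subsequence, $w_j\to w$ weakly in $W^{1,m}_{loc}$ and a.e. The set $N_j=\{\e_j|Dw_j|>1\}\cap B_r$ has measure $O(\e_j^2)$, and $\|Dw_j\|_{L^2(B_r\setminus N_j)}$ is bounded. Hence $w\in W^{1,2}_{loc}(B_1)$.

\emph{Step 2: the limit equation.} Let $A=A_p$ for $x_n>0$ and $A=A_q$ for $x_n<0$. Write $G^j$ for $G_p$ on $\{v_j>0\}$ and for $G_q$ elsewhere. For a fixed admissible $\psi$, convexity gives
$$
g[v_j]\ge G^j(\e_jD\psi)-\e_jDG^j(\e_jD\psi)\cdot D(\psi-w_j).
$$
The functions $G^j(\e_jD\psi)$ and $g[x_n+\e_j\psi]$ are $O(\e_j^2)$, and they agree outside a slab of width $O(\e_j)$. So \eqref{eq:excess} implies
$$
\int\e_j^{-1}DG^j(\e_jD\psi)\cdot D(\psi-w_j)^+\,dx\ge-O(\e_j).
$$
The first factor is bounded and converges a.e.\ to $AD\psi$. Therefore
$$
\int AD\psi\cdot D(\psi-w)^+\,dx\ge0.
$$
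By mollification, this holds for every $\psi\in W^{1,2}(B_1)$ equal to $-2$ near $\partial B_1$. Given $0\le\phi\in C_c^\infty(B_1)$ and $t>0$, take $\psi=\eta(w+t\phi+2)-2$, where $0\le\eta\le1$ is a cutoff equal to $1$ near $\supp\phi$. Then $(\psi-w)^+=t\phi$. Dividing by $t$ and letting $t\to0$ gives $\int ADw\cdot D\phi\,dx\ge0$. Comparison from above gives the opposite inequality, so $\operatorname{div}(ADw)=0$.

This linear equation is invariant under translations in $x'$. Tangential difference quotients, followed by the equation on each side, show that $w$ is continuous, and smooth up to $\{x_n=0\}$ from either side. The interior bounds are universal because $|w|\le1$. On the interface, $p\,\partial_nw(x',0^+)=q\,\partial_nw(x',0^-)$. Thus $w$ is locally Lipschitz, and Taylor's formula gives \eqref{eq:taylor}.

\emph{Step 3: uniform convergence.} Fix $\delta>0$ and a cutoff $\eta$ equal to $1$ on $B_{1/2}$. The function $\psi=\eta(w+2)-2-\delta$ is admissible, and $\psi\le w-\delta$ with equality on $B_{1/2}$. Apply \eqref{eq:excess} to $\psi-t$ for all $t\ge0$. In view of \eqref{eq:coercive}, Lemma \ref{lem:level} applies to $(\psi-w_j)^+$ with a constant independent of large $j$. Hence
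$$
\sup_{B_{1/2}}(w-\delta-w_j)\le C|\{w_j<w-\delta\}|^{1/n}\to0.
$$
Comparison from above bounds $w_j-w-\delta$ in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Say that $u$ is \emph{$\e$-flat} in $B_r(z)$ in the unit direction $\nu$ if some normalization satisfies $|v-(x-z)\cdot\nu|\le\e r$ there. Fix $\rho\in(0,\frac12)$ with $C_0\rho^2<\rho^{3/2}$. We claim the following for all universally small $\e$. If $u(0)=0$ and $u$ is $\e$-flat in $B_1$ in direction $e_n$, then $u$ is $\rho^{1/2}\e$-flat in $B_\rho$ in a direction $\nu$ with $|\nu-e_n|\le2C_0\e$.

Otherwise, apply Lemma \ref{lem:linear} to counterexamples with $\e_j\to0$, and note that $w(0)=0$. The function
$$
\tilde v_j=e^{-\e_j\kappa/p}v_j^+-e^{-\e_j\kappa/q}v_j^-=v_j-\e_j\kappa\Big(\frac{x_n^+}p-\frac{x_n^-}q\Big)+O(\e_j^2)
$$
is another normalization of the same minimizer. Let $\nu_j$ be the unit vector in the direction $(\e_j\tau,1)$. By \eqref{eq:taylor}, $|\tilde v_j-x\cdot\nu_j|\le(C_0\rho^2+o(1))\e_j$ in $B_\rho$. This contradiction proves the claim.

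At every zero $z\in B_1$, the function $u$ is $2\e_0$-flat in $B_1(z)$. Iterating the claim produces a unit vector $\nu_z$ such that
$$
|\nu_z-e_n|\le C\e_0,\qquad|(x-z)\cdot\nu_z|\le C\e_0|x-z|^{3/2}\quad\text{for all zeros }x\in B_1(z).
$$
Also, $u$ has the sign of $x_n$ for $|x_n|>\e_0$. If $\e_0$ is small, each vertical line over $\{|x'|<\frac13\}$ therefore contains exactly one zero, and $u$ changes sign there. The resulting graph lies within $C|x'-z'|^{3/2}$ of an affine function at each $z'$, so it is $C^{1,1/2}$ over $\{|x'|\le\frac14\}$.

Finally, along any sequence as in Lemma \ref{lem:linear}, the measures $\Delta_pv_j^+$ converge in distributions to $\Delta_p(x_n^+)$, which is $H^{n-1}$ restricted to $\{x_n=0\}$. This gives $\Delta_pv^+(B_{1/4})\ge c$ for small $\e_0$.
\end{proof}

\section{Structure of the Free Boundary (Proof of Theorem \ref{thm:structure})}\label{sec:structure}

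Locally uniform limits of local minimizers inherit Theorems \ref{thm:holder} and \ref{thm:harnack} on interior balls. They are $p$-harmonic where positive and $q$-harmonic where negative, since these equations are stable under uniform convergence \cite[Chapter 3]{HKM}.

We also recall that an $s$-harmonic function which touches a nonconstant affine function from one side coincides with it near the contact point. Indeed, $s$-harmonic functions are $C^1$ \cite{T}. The difference thus solves a uniformly elliptic linear equation near that point, and the strong maximum principle applies.

\begin{lem}\label{lem:plane}
Let $U$ be a locally uniform limit of local minimizers in $B_4$, with $U(0)=0$ and $\sup_{B_1}U>0$. After a rotation, there are $y_k\to x_0\in B_2$, $\rho_k\to0$ and a balanced pair $(a,b)$ such that
$$
U(y_k+\rho_kx)/\rho_k\to ax_n^+-bx_n^-\quad\text{locally uniformly in }\R^n.
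$$
\end{lem}

\begin{proof}
In this proof, constants may depend on $U$. Choose $y\in B_1$ with $U(y)>0$, and let $B_R(y)$ be the largest ball about $y$ in $\{U>0\}$. Then $R<1$, and $U$ vanishes at some $x_0\in\partial B_R(y)$. Rotate so that the inner normal at $x_0$ is $e_n$. Comparison with radial $p$- and $q$-harmonic functions in annuli gives
\begin{equation}\label{eq:barrier}
U(x)\ge c(R-|x-y|)^+-C(R-|x-y|)^-\quad\text{in }B_{2R}(y).
\end{equation}

Let $\mathcal T$ be the set of locally uniform limits on $\R^n$ of $U(y_k+\rho_kx)/\rho_k$, with $y_k\to x_0$ and $\rho_k\to0$. This set is closed under the rescalings $V\mapsto V(\xi+\rho\,\cdot)/\rho$ and, by a diagonal argument, under locally uniform limits. Each sequence of rescalings used below is locally bounded from below and is nonpositive at a fixed point. It is therefore locally bounded by Theorem \ref{thm:harnack}, and has a convergent subsequence by Theorem \ref{thm:holder}.

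Rescaling about $x_0$ and using \eqref{eq:barrier}, we find $U_1\in\mathcal T$ with $U_1(0)=0$ and $U_1\ge cx_n^+-Cx_n^-$. By Theorem \ref{thm:harnack}, $U_1^-\not\equiv0$. Hence $b=\sup_{\{x_n<0\}}U_1/x_n$ lies in $(0,\infty)$. Take points $(\xi_k',-t_k)$ along which this supremum is approached, and rescale $U_1$ about $(\xi_k',0)$ by $t_k$. We obtain $U_2\in\mathcal T$ with
$$
U_2\ge cx_n^+-bx_n^-,\qquad U_2(-e_n)=-b.
$$
The set where $U_2=bx_n$ is nonempty, open and closed in the lower half-space, so it is the whole half-space.

Now let $a=\inf_{\{x_n>0\}}U_2/x_n\ge c$, and repeat this step in the upper half-space. The rescalings leave the lower half unchanged, so $ax_n^+-bx_n^-\in\mathcal T$. This function is a uniform limit of local minimizers in $B_1$, and Lemma \ref{lem:balance} shows that $(a,b)$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:sub} and the continuity of $u$, $\mu$ is a nonnegative Radon measure supported in $\Gamma$. Let $\mathcal R$ be the relatively open set of points of $\Gamma$ near which $\Gamma$ is a $C^{1,1/2}$-graph. Countably many such graphs cover $\mathcal R$, so it suffices to prove that $\mu(\Gamma\setminus\mathcal R)=0$.

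If this fails, the Besicovitch differentiation theorem gives $z\in\Gamma\setminus\mathcal R$ with
\begin{equation}\label{eq:density}
\liminf_{r\to0}\frac{\mu(B_r(z))}{r^n}>0,\qquad\lim_{r\to0}\frac{\mu(\mathcal R\cap B_r(z))}{\mu(B_r(z))}=0.
\end{equation}
Put $M(r)=\sup_{B_r(z)}u^+$. Testing $\mu$ with a cutoff and using Lemma \ref{lem:classical}(a), we get
\begin{equation}\label{eq:mass}
\mu(B_r(z))\le Cr^{n-p}M(2r)^{p-1}.
\end{equation}
Thus $\liminf_{r\to0}r^{-p'}M(r)>0$. Consequently there are $r_j\to0$ with $M(20r_j)\le20^{p'+1}M(r_j)$, since otherwise $M(r)=O(r^{p'+1})$.

Let $u_j$ be the rescaling \eqref{eq:scale} with $r=r_j$ and $S=M(r_j)$. Then $u_j(0)=0$, $\sup_{B_1}u_j^+=1$ and $u_j^+\le C$ in $B_{20}$. Theorem \ref{thm:harnack} gives $u_j^-\le C$ in $B_4$. By Theorem \ref{thm:holder}, a subsequence converges locally uniformly in $B_4$ to a function $U$ as in Lemma \ref{lem:plane}.

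We can therefore fix a ball $B_{2\rho}(y)\subset B_3$ and a balanced pair $(a,b)$ such that, after a rotation, Proposition \ref{prop:flat} applies to $u_j(y+\rho x)/\rho$ for all large $j$. The free boundary of $u_j$ is then a $C^{1,1/2}$-graph in $B_{\rho/4}(y)$, and
$$
\Delta_pu_j^+(B_{\rho/4}(y))\ge ca^{p-1}\rho^{n-1}.
$$
On the other hand, $\Delta_pu_j^+(B_3)\le C$ by \eqref{eq:mass}. Scaling back, we see that $\mu(\mathcal R\cap B_{3r_j}(z))/\mu(B_{3r_j}(z))$ stays bounded away from zero. This contradicts \eqref{eq:density}.
\end{proof}

\end{document}
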